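\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{condition}[proposition]{Condition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Importance sampling in random environments]{Importance sampling for multiscale diffusions in random environments: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit a theorem of Spiliopoulos on the second moment of importance sampling estimators for slow-fast diffusions in stationary ergodic environments. As stated, the theorem is false: for every admissible relation between the noise strength $\eps$ and the homogenization parameter $\delta$, there is an environment in which it fails. We prove its conclusion under an averaging condition on the fast motion, which is also necessary when there is no singular drift. We verify the condition for all scalings in periodic media. In general ergodic media we verify it for all $\delta$ below a threshold, assuming a diffusive bound on the singular drift that cannot be dropped. The proof applies It\^o's formula to two subsolutions and ends with H\"older's inequality. It needs no large deviations principle and no stochastic control representation.
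\end{abstract}

\maketitle

\section{Introduction}

Importance sampling estimates a small expectation by simulating under a new measure and reweighting the samples. Its cost is governed by the second moment of one weighted sample. We study this second moment for the system
\begin{equation}\label{eq:sde}
\begin{aligned}
dX_t&=\Big[\frac{\eps}{\delta}b(Y_t)+c(X_t,Y_t)\Big]dt+\sqrt{\eps}\,\sigma(X_t,Y_t)\,dW_t,\\
dY_t&=\frac1\delta\Big[\frac{\eps}{\delta}f(Y_t)+g(X_t,Y_t)\Big]dt+\frac{\sqrt\eps}{\delta}\big[\tau_1(Y_t)\,dW_t+\tau_2(Y_t)\,dB_t\big],
\end{aligned}
\end{equation}
started at $(x_0,y_0)\in\R^m\times\R^n$. Here $W$ and $B$ are independent $\kappa$-dimensional Wiener processes. The coefficients are stationary ergodic random fields in $y$, and their realization $\gamma$ is held fixed. By a \emph{scaling} we mean a function $\delta=\delta(\eps)\downarrow0$ with $\eps/\delta\uparrow\infty$ as $\eps\downarrow0$. The quantity to be estimated is $\theta^\eps=\E\,e^{-h(X_T)/\eps}$, where $h\ge0$ is bounded and continuous.

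Spiliopoulos \cite{S} builds a change of measure from an approximate corrector and a subsolution $\bar U$ of the homogenized Hamilton--Jacobi--Bellman equation. His Theorem 4.1 asserts that, for every scaling and almost every $\gamma$, the second moment $Q^\eps$ of the resulting estimator satisfies
\begin{equation}\label{eq:goal}
\liminf_{\eps\to0}-\eps\log Q^\eps\ \ge\ G(0,x_0)+\bar U(0,x_0),
\end{equation}
where $G$ is the value function of the homogenized problem. The argument in \cite{S} combines a stochastic control representation, a restriction of the class of controls, and the quenched large deviations principle and controlled ergodic theorems of \cite{S15}.

Our aim is a simpler proof of \eqref{eq:goal}. We cannot give one in the generality claimed, because in that generality the statement is false. With probability $e^{-o(1)/\eps}$, the fast motion can travel a distance $o(1/\delta)$ and then remain in a region of size much larger than $\eps/\delta$. Ergodicity does not prevent such a region from being atypical. For any given scaling, Example \ref{ex:one} turns this observation into a counterexample to \eqref{eq:goal}, and also to the large deviations principle on which \cite{S} relies.

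What we prove is the following. The control, the functions $h$ and $\bar U$, and the bound \eqref{eq:goal} are exactly those of \cite{S}.
\begin{enumerate}
\item The bound holds whenever the uncontrolled fast motion satisfies an averaging condition (Theorem \ref{thm:main}(i)). For $b=0$ this condition is necessary as well (Proposition \ref{prop:nec}).
\item In any ergodic environment the condition holds almost surely for all scalings below a threshold $\delta_0(\eps)$, provided $b$ obeys a diffusive bound (Theorem \ref{thm:main}(ii)). This includes $b=0$ and the rough potential case $b=f$. Example \ref{ex:two} shows that the bound on $b$ cannot be dropped.
\item In periodic environments the condition holds for every scaling (Theorem \ref{thm:main}(iii)).
\end{enumerate}

The proof rests on one pathwise inequality. If $\Phi$ is a subsolution and $\cE^\Phi$ is the density of the associated change of measure, then It\^o's formula gives $e^{-h(X_T)/\eps}\le\cE^\Phi e^{-\Phi(0,x_0)/\eps}$ up to a negligible factor. Now $Q^\eps=\E[e^{-2h(X_T)/\eps}/\cE^{\bar U}]$ contains two copies of $e^{-h(X_T)/\eps}$. For one we take $\Phi=\bar U$, which cancels the likelihood ratio. For the other we take a subsolution close to $G$, whose density has expectation one.

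Several ingredients come from earlier work. The subsolution method is due to Dupuis and Wang \cite{DW}. Periodic multiscale models were treated in \cite{DSW,S13}. The closest argument to ours is the single-scale verification in \cite[Section 2.3]{DSW}, which also treats the two copies of $h$ separately, but does so inside a control representation and then invokes large deviations. Adding a corrector to the slow variable is standard \cite{BLP}. Superexponential convergence of the drift and quadratic variation is the criterion of Liptser and Pukhalskii \cite{LP}. Chigansky and Liptser \cite{CL} checked it for a scalar diffusion in a Markovian environment, under a stronger separation of scales than periodic media require. Approximation of a value function by smooth subsolutions is classical \cite{FV}. Our appendix follows the resolvent method of Kipnis and Varadhan \cite{KV}, and the trapping mechanism in the examples is familiar from Brownian motion among obstacles \cite{Sz}.

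Section \ref{s:notation} fixes the assumptions, and Section \ref{s:prelim} defines the estimator and proves two elementary lemmas. Section \ref{s:main} states the main theorem and proves part (i). Section \ref{s:ex} gives the counterexamples. Parts (ii) and (iii) are proved in Appendix \ref{s:app}.

\section{Notation and assumptions on the random environment}\label{s:notation}

Let $(\vartheta_y)_{y\in\R^n}$ be a measurable, measure preserving, ergodic action on a probability space $(\Gamma,\mathcal G,\nu)$. A stationary field is a function $\phi(y,\gamma)=\tilde\phi(\vartheta_y\gamma)$, possibly depending also on $x$. We suppress $\gamma$, and write $D$ and $\nabla$ for the gradients in $y$ and $x$. Set $Z=(W,B)$, $\tau=(\tau_1,\tau_2)$ and $\rho=\delta^2/\eps$. By time homogeneity we take the initial time to be $0$.

Let $\zeta$ be the diffusion $d\zeta_t=f(\zeta_t)\,dt+\tau(\zeta_t)\,dZ_t$, with generator
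\[
L=f\cdot D+\tfrac12\operatorname{tr}(\tau\tau^TD^2).
\]
It starts at $y$ under $\E_y$, and at $y_0$ otherwise. When $g=0$, the process $(Y_t)$ has the law of $(\zeta_{t/\rho})$.

\begin{condition}\label{c:standing}
\begin{enumerate}
\item[(i)] The coefficients of \eqref{eq:sde} are bounded stationary fields with bounded Lipschitz first derivatives in $(x,y)$. The matrices $\sigma\sigma^T$ and $\tau\tau^T$ are uniformly positive definite.
\item[(ii)] There is a stationary field $\mu$, bounded above and away from zero, such that
$\mu L=\operatorname{div}(\frac12\mu\tau\tau^TD\,\cdot)+\beta\cdot D$. Here $\operatorname{div}\beta=0$ and $\beta_j=\sum_iD_id_{ij}$ for bounded smooth stationary fields $d_{ij}$.
\item[(iii)] With $\pi(d\gamma)=\tilde\mu(\gamma)\nu(d\gamma)/\E^\nu\mu$, we have $|\E^\pi[b\phi]|\le C\|D\phi\|_{L^2(\pi)}$ for all smooth bounded stationary $\phi$.
\end{enumerate}
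\end{condition}

These are the assumptions of \cite[Section 2]{S}. We read them as including boundedness of the coefficients themselves, as \cite[Appendix A]{S} and \cite[Section 2]{S15} do, and we restore the factor $\frac12$ in $L$. By ergodicity the bounds may be taken deterministic, after discarding a null set of environments.

The approximate corrector
\[
\chi_\rho(y)=\E_y\int_0^\infty e^{-\rho t}b(\zeta_t)\,dt
\]
solves $\rho\chi_\rho-L\chi_\rho=b$. For fixed $\rho>0$ it is bounded and $C^2$, with bounded gradient. We use the following classical facts \cite{Os83,Ol}, which are already needed to define the homogenized coefficients. The measure $\pi$ is invariant and ergodic for the process $\vartheta_{\zeta_t}\gamma$. As $\rho\to0$, we have $\rho\,\E^\pi|\chi_\rho|^2\to0$, and $D\chi_\rho$ converges in $L^2(\pi)$ to a field $\xi$.

Define the local coefficients
\[
\Sigma_\rho=(\sigma+D\chi_\rho\tau_1,\ D\chi_\rho\tau_2),\qquad r_\rho=c+D\chi_\rho\,g,\qquad q_\rho=\Sigma_\rho\Sigma_\rho^T .
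\]
Define $r_0$ and $q_0$ in the same way with $\xi$ in place of $D\chi_\rho$. The homogenized coefficients $r(x)=\E^\pi r_0(x,\cdot)$ and $q(x)=\E^\pi q_0(x,\cdot)$ are bounded and Lipschitz. As in \cite{S}, whose action functional contains $q^{-1}$, the matrices $q(x)$ are taken to be invertible.

The next assumption is not made in \cite{S}. We use it only in Theorem \ref{thm:main}(ii).

\begin{condition}\label{c:b}
There is a constant $K$ such that, for almost every $\gamma$,
\[
\E_y\Big|\int_0^tb(\zeta_s)\,ds\Big|^2\le Kt\qquad\text{for all }y\in\R^n,\ t>0 .
\]
\end{condition}

It holds if $b=0$, if $b=f$, or if $D\chi_\rho$ is bounded uniformly in $\rho$; see Lemma \ref{l:casesb}.

\section{Preliminaries on importance sampling and exponential estimates}\label{s:prelim}

\subsection{Subsolutions and the estimator}
Put $H(x,p)=p\cdot r(x)-\frac12p\cdot q(x)p$ and
\[
G(t,x)=\inf\Big\{\frac12\int_t^T|v_s|^2ds+h(\phi_T):\ \dot\phi=r(\phi)+q^{1/2}(\phi)v,\ \phi_t=x\Big\}.
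\]

\begin{definition}
A \emph{subsolution} is a function $\Phi\in C^{1,2}([0,T]\times\R^m)$, with $\nabla\Phi$ and $\nabla^2\Phi$ bounded, such that $\partial_t\Phi+H(x,\nabla\Phi)\ge0$ and $\Phi(T,\cdot)\le h$.
\end{definition}

This combines Definition 3.4 and Condition 3.5 of \cite{S}. For a progressively measurable $v$ with $\int_0^T|v|^2<\infty$, let
\[
\cE(v)=\exp\Big(\frac1{\sqrt\eps}\int_0^Tv\cdot dZ-\frac1{2\eps}\int_0^T|v|^2ds\Big),
\]
so that $\E\,\cE(v)\le1$. To a subsolution $\Phi$ we attach the control
\[
u^\Phi_s=-\Sigma_\rho(X_s,Y_s)^T\nabla\Phi(s,X_s).
\]
The scheme of \cite{S} uses $u=u^{\bar U}$. It simulates under $\cE(u)\PP$ and returns $e^{-h(X_T)/\eps}/\cE(u)$. Its second moment is therefore
\begin{equation}\label{eq:Q}
Q^\eps=\E\big[e^{-2h(X_T)/\eps}\,\cE(u^{\bar U})^{-1}\big].
\end{equation}

\begin{lemma}\label{l:V}
There are subsolutions $V$ with $V(0,x_0)$ arbitrarily close to $G(0,x_0)$.
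\end{lemma}

\begin{proof}
Only controls with $\frac12\int|v|^2\le\|h\|_\infty$ matter in the infimum, and their paths from $x_0$ stay in a fixed ball. Replace $h$ by a compactly supported Lipschitz function that lies between $0$ and $h$ and is uniformly close to $h$ on this ball. This changes $G(0,x_0)$ arbitrarily little, and a subsolution for the new function is also one for $h$.

Now consider $G$ on $[-1,T]\times\R^m$. Taking $v=0$ shows that it vanishes for large $|x|$. Since $q^{1/2}$ is locally Lipschitz, using one control from two starting points and applying Gronwall's lemma shows that $G$ is Lipschitz in $x$. The dynamic programming identity
\[
G(t,x)=\inf_v\Big\{\frac12\int_t^{t+s}|v|^2+G(t+s,\phi_{t+s})\Big\}
\]
then shows that it is Lipschitz in $t$. Constant controls in this identity give $\partial_tG+H(x,\nabla G)\ge0$ at every point of differentiability, hence almost everywhere.

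Let $G_\eta$ be the convolution of $G$ with a smooth probability density supported in $(0,\eta)\times\{|x|<\eta\}$. Then $|G_\eta-G|\le C\eta$ on $[0,T]\times\R^m$. The function $H$ is concave in $p$, and Lipschitz in $x$ for bounded $p$. By Jensen's inequality, $\partial_tG_\eta+H(x,\nabla G_\eta)\ge-C\eta$. Take $V=G_\eta-C\eta(1+T-t)$ with $\eta$ small.
\end{proof}

\subsection{Negligible random variables}
A family $N=(N^\eps)$ of random variables is \emph{negligible} if
\[
\lim_{\eps\to0}\eps\log\E\,e^{k|N^\eps|/\eps}=0\qquad\text{for every }k>0 .
\]
By H\"older's inequality the negligible families form a vector space. It contains the deterministic families that tend to zero. It also contains any $A$ such that, for each $\eta>0$, $|A|\le\eta+N_\eta$ with $N_\eta$ negligible. Below, $N$ always denotes a negligible family.

\begin{lemma}\label{l:neg}
\begin{enumerate}
\item[(a)] Suppose $|A|\le C+N$. Then $A$ is negligible if and only if $\eps\log\PP(|A|>\eta)\to-\infty$ for every $\eta>0$.
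\item[(b)] If $\int_0^T|v|^2\le C+N$ and $A$ is negligible, then $\limsup_{\eps\to0}\eps\log\E[\cE(v)e^{|A|/\eps}]\le0$.
\item[(c)] If $\int_0^T|v|^2$ is negligible, then so is $\sqrt\eps\int_0^Tv\cdot dZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One direction is Chebyshev's inequality. The other follows from
\[
\E e^{k|A|/\eps}\le e^{k\eta/\eps}+\PP(|A|>\eta)^{1/2}\big(\E e^{2k(C+N)/\eps}\big)^{1/2}.
\]
(b) For $p>1$ we have $\cE(v)=\cE(pv)^{1/p}\exp(\frac{p-1}{2\eps}\int|v|^2)$. By H\"older's inequality the upper limit is at most $(p-1)C/2$. Let $p\downarrow1$.

(c) Apply (b) to $\exp(\pm\frac{k}{\sqrt\eps}\int v\cdot dZ)=\cE(\pm kv)\exp(\frac{k^2}{2\eps}\int|v|^2)$.
\end{proof}

\section{Statement and proof of the main result}\label{s:main}

The following condition concerns a given environment and a given scaling. It involves only the uncontrolled process $\zeta$, with the slow variable frozen.

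\begin{condition}\label{c:avg}
We have $\delta\|\chi_\rho\|_\infty\to0$. Moreover, for every $x\in\mathbb Q^m$, every $t>0$, and every entry $F_\rho$ of $r_\rho(x,\cdot)-r(x)$ or of $q_\rho(x,\cdot)-q(x)$, the family $\int_0^tF_\rho(\zeta_{s/\rho})\,ds$ is negligible.
\end{condition}

\begin{theorem}\label{thm:main}
Assume Condition \ref{c:standing}. Let $h\ge0$ be bounded and continuous, let $\bar U$ be a subsolution, and let $Q^\eps$ be given by \eqref{eq:Q} with $\rho=\delta^2/\eps$.
\begin{enumerate}
\item[(i)] The bound \eqref{eq:goal} holds for every environment and scaling that satisfy Condition \ref{c:avg}.
\item[(ii)] Under Condition \ref{c:b} there is a nondecreasing function $\delta_0:(0,1)\to(0,\infty)$, depending only on the law of the coefficients, with the following property. For almost every $\gamma$, Condition \ref{c:avg}, and hence \eqref{eq:goal}, holds for every scaling with $\delta\le\delta_0$.
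\item[(iii)] If the environment is periodic, then Condition \ref{c:avg}, and hence \eqref{eq:goal}, holds for every scaling.
\end{enumerate}
\end{theorem}

When $b=0$ we have $\chi_\rho=0$, and the control reduces to $(-\sigma^T\nabla\bar U,0)$. In this case part (i) is the most that can be true.

\begin{proposition}\label{prop:nec}
Let $b=0$, and fix $f$, $\tau$, $\gamma$, $y_0$ and the scaling. Then \eqref{eq:goal} holds for all choices of $m,c,\sigma,g,x_0,T,h,\bar U$ if and only if Condition \ref{c:avg} holds for all choices of $m,c,\sigma,g$.
\end{proposition}

Part (i) is a consequence of the next lemma.

\begin{lemma}\label{l:key}
Assume Conditions \ref{c:standing} and \ref{c:avg}. For every subsolution $\Phi$ there are a constant $C$ and a negligible $N^\Phi$ such that $\int_0^T|u^\Phi|^2\le C+N^\Phi$ and
\begin{equation}\label{eq:key}
e^{-h(X_T)/\eps}\le\cE(u^\Phi)\,e^{(N^\Phi-\Phi(0,x_0))/\eps}.
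\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $V$ be any subsolution. Insert \eqref{eq:key} into \eqref{eq:Q} twice, once for $\bar U$ and once for $V$:
\[
Q^\eps\le e^{-(\bar U(0,x_0)+V(0,x_0))/\eps}\ \E\big[\cE(u^V)\,e^{(N^{\bar U}+N^V)/\eps}\big].
\]
By Lemma \ref{l:neg}(b), $\liminf-\eps\log Q^\eps\ge\bar U(0,x_0)+V(0,x_0)$. Now apply Lemma \ref{l:V}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
\emph{Step 1: consequences of Condition \ref{c:avg}.} The process $v=-\tau^T(\tau\tau^T)^{-1}g(X,Y)$ is bounded. Under $\PP^0=\cE(v)\PP$, the process $(Y_s)$ has the law of $(\zeta_{s/\rho})$. The density $d\PP/d\PP^0$ is $\cE(-v)$, formed with the Wiener process of $\PP^0$. Hence, by Lemma \ref{l:neg}(b), the integrals $\int_0^tF_\rho(Y_s)\,ds$ with $F_\rho$ as in Condition \ref{c:avg} are negligible under $\PP$.

Set $\Xi_s=1+|D\chi_\rho(Y_s)|^2$. The functions $r_\rho(\cdot,Y_s)$ and $q_\rho(\cdot,Y_s)$ have supremum and Lipschitz constant at most $C\Xi_s$. Conversely, $\Xi_s\le C(1+\operatorname{tr}q_\rho(0,Y_s))$ by ellipticity. So for each interval $I\subset[0,T]$,
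\begin{equation}\label{eq:Xi}
\int_I\Xi_s\,ds\le C_1|I|+N_I,
\end{equation}
with $C_1$ independent of $I$ and $N_I$ negligible. This gives the bound on $\int|u^\Phi|^2$.

\emph{Step 2: It\^o's formula.} Let $\hat X=X+\delta\chi_\rho(Y)$ and $\omega=\eps+\delta\|\chi_\rho\|_\infty$, so that $\omega\to0$. Since $L\chi_\rho=\rho\chi_\rho-b$ and $\eps\rho/\delta=\delta$, the singular drift cancels:
\begin{equation}\label{eq:Xhat}
d\hat X_s=\big[r_\rho(X_s,Y_s)+\delta\chi_\rho(Y_s)\big]ds+\sqrt\eps\,\Sigma_\rho(X_s,Y_s)\,dZ_s .
\end{equation}
Write $p_s=\nabla\Phi(s,X_s)$ and $\hat p_s=\nabla\Phi(s,\hat X_s)$. The subsolution property gives
\[
|\hat p_s-p_s|\le C\omega,\qquad \partial_t\Phi(s,\hat X_s)\ge-H(X_s,p_s)-C\omega,\qquad\Phi(T,\hat X_T)\le h(X_T)+C\omega .
\]
Applying It\^o's formula to $\Phi(s,\hat X_s)$, we obtain
\begin{align*}
h(X_T)-\Phi(0,x_0)\ge{}&\int_0^T\big[p\cdot r_\rho-H(X,p)\big]ds-\sqrt\eps\int_0^Tu^\Phi\cdot dZ\\
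&-C\omega\Big(1+\int_0^T\Xi\,ds\Big)+\sqrt\eps\int_0^T(\hat p-p)\cdot\Sigma_\rho\,dZ .
\end{align*}
The second line is negligible, by \eqref{eq:Xi} and Lemma \ref{l:neg}(c). Since $|u^\Phi|^2=p\cdot q_\rho p$, the right side of the first line equals $-\eps\log\cE(u^\Phi)+A$, where
\[
A=\int_0^T\Lambda(s,X_s,Y_s)\,ds,\qquad \Lambda=\nabla\Phi\cdot(r_\rho-r)-\tfrac12\nabla\Phi\cdot(q_\rho-q)\nabla\Phi .
\]
It remains to show that $A$ is negligible.

\emph{Step 3: freezing the slow variable.} The function $\Lambda(s,\cdot,Y_s)$ has supremum and Lipschitz constant at most $C\Xi_s$. For fixed $x\in\mathbb Q^m$ and a fixed interval $I$, the integral $\int_I\Lambda(s,x,Y_s)\,ds$ is negligible. Indeed, replace $s\mapsto\nabla\Phi(s,x)$ by a step function within distance $\eta$ of it. The result is a linear combination of the integrals of Step 1, and the error is at most $C\eta\int_I\Xi$.

Divide $[0,T]$ into $J$ equal intervals $I_j$, with left endpoints $t_j$. Let $\Omega_J$ be the event that, for all $j$,
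\[
\int_{I_j}\Xi\,ds\le\frac{C_1T+1}{J},\qquad\sup_{t\in I_j}\Big|\sqrt\eps\int_{t_j}^t\Sigma_\rho\,dZ\Big|\le J^{-1/4}.
\]
A continuous local martingale $M$ started at zero satisfies $\PP(\sup|M|\ge a,\ \langle M\rangle\le w)\le2e^{-a^2/(2w)}$. Together with \eqref{eq:Xi} this gives $\limsup\eps\log\PP(\Omega_J^c)\le-\sqrt J/C$, with $C$ independent of $J$.

For small $\eps$, \eqref{eq:Xhat} shows that on $\Omega_J$ we have $|X_t-X_{t_j}|\le CJ^{-1/4}$ for $t\in I_j$. In particular $X$ stays in a ball that depends only on $J$. Choose a finite set $\mathcal N\subset\mathbb Q^m$ that is $J^{-1/4}$-dense in this ball. Then, on $\Omega_J$,
\[
|A|\le CJ^{-1/4}+\sum_{j=1}^J\sum_{x\in\mathcal N}\Big|\int_{I_j}\Lambda(s,x,Y_s)\,ds\Big| ,
\]
and the double sum is negligible. Given $\eta>0$, it follows that $\limsup\eps\log\PP(|A|>\eta)\le-\sqrt J/C$ for all large $J$. Since $|A|\le C\int_0^T\Xi$, Lemma \ref{l:neg}(a) completes the proof.
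\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Sufficiency is Theorem \ref{thm:main}(i). For necessity, let $F=F_\rho$ be one of the fields in Condition \ref{c:avg}. As $b=0$, it does not depend on $\rho$, has $\pi$-mean zero, and is itself an admissible coefficient.

Given $k,\eta,T>0$, put $a=k\eta/2$ and choose
\[
m=1,\quad c=kF,\quad g=0,\quad\sigma=(1,0,\dots,0),\quad x_0=0,\quad h(x)=((a-|x|)^+)^2,\quad\bar U=0 .
\]
Then $X_T=kA+\sqrt\eps W^1_T$ with $A=\int_0^TF(Y_s)\,ds$, and $G(0,0)=a^2/(1+2T)$. Since $\PP(|X_T|\ge a)\le Q^\eps$, the bound \eqref{eq:goal} gives
\[
\limsup\eps\log\PP(|A|>\eta)\le\limsup\eps\log\big[Q^\eps+\PP(\sqrt\eps|W^1_T|\ge a)\big]\le-\frac{a^2}{1+2T}.
\]
Let $k\to\infty$ and apply Lemma \ref{l:neg}(a).
\end{proof}

\section{Two illustrating counterexamples}\label{s:ex}

In both examples $\Gamma=\prod_{j\ge1}\R^n/p_j\mathbb Z^n$, the measure $\nu$ is Haar measure, and $\vartheta_y\gamma=(\gamma_j+y)_{j\ge1}$. The numbers $1/p_j$ are chosen rationally independent. Then no nontrivial character is invariant, so the action is ergodic. We take $m=1$, $\kappa=n$, $T=1$, $x_0=0$, $y_0=0$ and
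\[
f=g=0,\qquad\tau_1=0,\qquad\tau_2=I,\qquad\sigma=(1,0,\dots,0).
\]
Thus $Y=\rho^{-1/2}B$, $L=\frac12\Delta$, and Condition \ref{c:standing}(ii) holds with $\mu=1$ and $\beta=0$.

\begin{example}\label{ex:one}
\emph{For every scaling there is a model with $b=0$, satisfying Condition \ref{c:standing}, in which \eqref{eq:goal} fails for every $\gamma$.}

Let $n=1$. Choose $\eps_j\downarrow0$ with $\sum_j\eps_j^{1/3}\le1/8$ and $\delta_j:=\delta(\eps_j)\le\eps_j$. Set
\[
\ell_j=\eps_j^{2/3}/\delta_j,\qquad p_j\in\big[\eps_j^{1/3}/\delta_j,\ 2\eps_j^{1/3}/\delta_j\big].
\]
Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Let $\varphi_j$ be the $p_j$-periodization of $\varphi(\cdot/\ell_j)$, and define
\[
c(y,\gamma)=1-\prod_{j\ge1}\big(1-\varphi_j(y+\gamma_j)\big)\in[0,1].
\]
Since $\sum_j1/\ell_j\le\sum_j\eps_j^{1/3}<\infty$, every derivative of $c$ is bounded. Moreover $q=1$ and $r=\E^\nu c\le\sum_j4\ell_j/p_j\le1/2$. For $h(x)=\min(|x-1|,1)$ we get
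\[
G(0,0)=\inf_x\big\{\tfrac12(x-r)^2+h(x)\big\}=\tfrac12(1-r)^2\ge\tfrac18 .
\]

Fix $\gamma$ and $j$, and write $\eps=\eps_j$, $\delta=\delta_j$. There is a point $z$ with $|z|\le\eps^{1/3}/\delta$ such that $c=1$ on $[z-\ell_j,z+\ell_j]$. The path $\psi_s=\delta\eps^{-1/2}z\min(s\eps^{-1/3},1)$ satisfies $\int_0^1\dot\psi^2\le\eps^{-2/3}$. The Cameron--Martin formula, symmetry, and the small ball estimate for Brownian motion give
\[
\PP\big(\|B-\psi\|_\infty\le\eps^{1/6}\big)\ge e^{-\frac12\int\dot\psi^2}\,\PP\big(\|B\|_\infty\le\eps^{1/6}\big)\ge e^{-C\eps^{-2/3}} .
\]
On this event $|Y_s-z|\le\ell_j$, and so $c(Y_s)=1$, for all $s\in[\eps^{1/3},1]$. If also $|W_1|\le1$, then $h(X_1)\le\eps^{1/3}+\eps^{1/2}$. As $W$ and $B$ are independent, $\theta^{\eps_j}\ge\exp(-C\eps_j^{-2/3})$.

The second moment of any unbiased estimator is at least $(\theta^\eps)^2$. Hence $\liminf-\eps\log Q^\eps\le0$, whereas \eqref{eq:goal} with $\bar U=0$ asserts that it is at least $1/8$. The same estimate contradicts the limit $-\eps\log\theta^\eps\to G(0,0)$ given by \cite[Theorem 3.5]{S15}.
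\end{example}

\begin{example}\label{ex:two}
\emph{Theorem \ref{thm:main}(ii) is false without Condition \ref{c:b}.}

Let $n=4$ and $c=0$. Choose $\ell_1=100$, $p_j\in[\ell_j^{3/2},2\ell_j^{3/2}]$ and $\ell_{j+1}=p_j^4$. Take a smooth $\psi$, supported in $\{|y|<3\}$, with $\psi(y)=y_1$ for $|y|\le2$. Put
\[
\psi_j(y,\gamma)=\ell_j^{7/4}\sum_{k\in\mathbb Z^4}\psi\Big(\frac{y+\gamma_j-p_jk}{\ell_j}\Big),\qquad b=-\frac12\sum_j\Delta\psi_j .
\]
Derivatives of $\psi_j$ of order at least two are $O(\ell_j^{-1/4})$, and so is $\|D\psi_j\|_{L^2(\nu)}$. Hence Condition \ref{c:standing} holds, with $r=0$ and $q$ constant.

With $\mathcal R_\rho=(\rho-\frac12\Delta)^{-1}$, we have $\chi_\rho=\sum_i\chi^i$, where
\[
\chi^i=-\tfrac12\mathcal R_\rho\Delta\psi_i=\psi_i-\rho\mathcal R_\rho\psi_i .
\]
Take $\rho=p_j^{-2}$. For $i<j$ we have $|D\chi^i|\le2\|D\psi_i\|_\infty\le C\ell_i^{3/4}$. For $i>j$ we have $|D\chi^i|\le C\rho^{-1/2}\|\Delta\psi_i\|_\infty\le Cp_j\ell_i^{-1/4}$. These bounds sum to $o(\ell_j^{3/4})$. Also $\|\rho\mathcal R_\rho D\psi_j\|_\infty=o(\ell_j^{3/4})$. Indeed, after rescaling by $p_j$, the operator $\rho\mathcal R_\rho$ averages against a fixed probability density on the unit torus, while $D\psi_j$ is supported in a ball of radius $3\ell_j/p_j\to0$. Therefore, for large $j$,
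\[
|D\chi_\rho|\ge\tfrac12\ell_j^{3/4}\quad\text{on a ball of radius $2\ell_j$ with center $z$, where $|z|\le p_j$.}
\]

Let $h=0$ and $\bar U(s,x)=-\sqrt{1+x^2}-q(1-s)/2$, which is a subsolution. Fix $\eps$ and take $\delta=\sqrt\eps/p_j$. The control $u=u^{\bar U}$ satisfies $|u_s|^2\ge|D\chi_\rho(Y_s)|^2X_s^2/(1+X_s^2)$. Given $B$, the variable $X_s$ is Gaussian with variance $\eps s$. So for $s\ge\frac12$ the conditional mean of $X_s^2/(1+X_s^2)$ is at least a constant $a_\eps>0$. Apply H\"older's inequality to
\[
\exp\Big(\frac1{12\eps}\int_0^1|u|^2\Big)=\cE(u)^{-1/4}\,\cE(u/3)^{3/4},
\]
and then Jensen's inequality conditionally on $B$. This gives
\[
(Q^\eps)^{1/4}\ge\E\exp\Big(\frac{a_\eps}{12\eps}\int_{1/2}^1|D\chi_\rho(Y_s)|^2ds\Big).
\]
With probability at least $C^{-1}(\ell_j/p_j)^4\ge(16C)^{-1}\ell_j^{-2}$, we have $|Y_{1/2}-z|\le\ell_j$ and $Y$ stays in the ball for a further time $\ell_j^2/p_j^2\ge1/(4\ell_j)$. On this event the last integral is at least $\ell_j^{1/2}/16$. Thus, for each fixed $\eps$, $Q^\eps\to\infty$ as $j\to\infty$, uniformly in $\gamma$. Below any threshold $\delta_0$ there is consequently a scaling with $\liminf-\eps\log Q^\eps=-\infty$.
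\end{example}

\section{Conclusions}

The bound \eqref{eq:goal} follows from one pathwise inequality, used twice, as soon as the local drift and diffusivity average on the exponential scale. Stationarity, ergodicity and $\eps/\delta\to\infty$ do not guarantee this, so \cite[Theorem 4.1]{S} needs an additional hypothesis. Two limitations of our result should be noted. The threshold $\delta_0$ is not explicit, and by Example \ref{ex:one} an explicit one would require quantitative information about the environment. Also, we have shown Condition \ref{c:avg} to be necessary only when $b=0$.

\appendix
\section{Verification of the averaging condition}\label{s:app}

\subsection{Periodic environments}
\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We use standard periodic theory \cite[Chapter 3]{BLP}. For Lipschitz periodic $F$ with $\E^\pi F=0$, the equation $L\psi=F$ has a periodic $C^2$ solution. Since $\E^\pi b=0$, the functions $\chi_\rho$ converge in $C^1$ to a periodic $C^2$ function. Hence $\delta\|\chi_\rho\|_\infty\to0$, and each $F_\rho$ converges uniformly to a Lipschitz $F_0$ of mean zero. If $L\psi=F_0$, then
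\[
\int_0^tF_0(\zeta_{s/\rho})\,ds=\rho\big[\psi(\zeta_{t/\rho})-\psi(y_0)\big]-\rho\int_0^{t/\rho}D\psi\,\tau\,dZ .
\]
The last term has quadratic variation at most $C\rho$. It is negligible because $\rho/\eps=(\delta/\eps)^2\to0$.
\end{proof}

\subsection{General environments}
When $b=0$, the three lemmas below are not needed, and part (ii) uses only Birkhoff's theorem. For $b\ne0$ we use three classical results.

\emph{Nash--Aronson estimates} (Osada \cite{Os87}; see also \cite{QX}). Let $\bar P_t$ and $\bar p_t$ be the semigroup and kernel of the operator $\mu L$ in Condition \ref{c:standing}(ii). There are $C$ and $\alpha\in(0,1]$, depending only on $n$, the ellipticity constants and $\|d\|_\infty$, such that for all $t>0$
\begin{equation}\label{eq:NA}
\bar p_t(y,z)\le Ct^{-n/2}e^{-|y-z|^2/(Ct)},\qquad|\bar P_t\phi(y)-\bar P_t\phi(z)|\le C\|\phi\|_\infty\Big(\frac{|y-z|}{\sqrt t}\Big)^\alpha .
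\end{equation}

\emph{Khas'minskii's lemma} \cite{Kh}. If $\phi\ge0$ and $\sup_y\E_y\int_0^t\phi(\zeta_s)\,ds\le\frac12$, then $\sup_y\E_y\exp\int_0^t\phi(\zeta_s)\,ds\le2$.

\emph{Wiener's maximal inequality} \cite{Wi}. For a stationary field $\phi$, let $\phi^*$ be the supremum of the averages of $|\phi|^2$ over balls centered at $0$. Then $\nu(\phi^*>a)\le Ca^{-1}\E^\nu|\phi|^2$.

The process $\zeta$ is a time change of the $\mu L$-diffusion, at a rate bounded above and below. So for $\phi\ge0$,
\begin{equation}\label{eq:tc}
\int_0^t\E_y\phi(\zeta_s)\,ds\le C\int_0^{Ct}\bar P_s\phi(y)\,ds .
\end{equation}
In particular $\int_0^t\E_y|\zeta_s-y|^2ds\le Ct^2$. Average the inequality $|\zeta_t-y|^2\le2|\zeta_s-y|^2+2|\zeta_s-\zeta_t|^2$ over $s\in[t,2t]$ and use the Markov property. This yields
\begin{equation}\label{eq:disp}
\E_y|\zeta_t-y|^2\le Ct .
\end{equation}
Finally, let $S_t=\int_0^tb(\zeta_s)\,ds$ and $M^\rho_t=\int_0^t(D\chi_\rho\tau)(\zeta_s)\,dZ_s$. By It\^o's formula,
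\begin{equation}\label{eq:mart}
M^\rho_t=S_t+\chi_\rho(\zeta_t)-\chi_\rho(\zeta_0)-\rho\int_0^t\chi_\rho(\zeta_s)\,ds .
\end{equation}

\begin{lemma}\label{l:casesb}
Condition \ref{c:b} holds if $b=f$, or if $\sup_{\rho\le1}\|D\chi_\rho\|_\infty<\infty$.
\end{lemma}

\begin{proof}
If $b=f$, then $S_t=\zeta_t-\zeta_0-\int_0^t\tau\,dZ$, and \eqref{eq:disp} applies. In the second case, $M^\rho_t$ and $\chi_\rho(\zeta_t)-\chi_\rho(\zeta_0)$ have second moments at most $Ct$. Along a sequence $\rho\to0$ we have $\rho\chi_\rho(0)\to0$ almost surely, and $\rho\chi_\rho$ has Lipschitz constant $O(\rho)$. So the last term of \eqref{eq:mart} tends to zero in $L^2$ along this sequence.
\end{proof}

\begin{lemma}\label{l:exp}
Under Condition \ref{c:b}, $\|\chi_\rho\|_\infty\le\sqrt{K/\rho}$, and for all $k,T>0$
\[
\sup_{\rho,\,y}\ \E_y\exp\Big(k\rho\int_0^{T/\rho}|D\chi_\rho(\zeta_s)|^2ds\Big)<\infty .
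\]
\end{lemma}

\begin{proof}
The first bound follows from $\chi_\rho(y)=\rho\int_0^\infty e^{-\rho s}\,\E_yS_s\,ds$.

Let $0<\eta\le1$, $\lambda=\rho/\eta$ and $w=\chi_\rho-\chi_\lambda$. Then $|Lw|=|\rho\chi_\rho-\lambda\chi_\lambda|\le2\sqrt{K\lambda}$. Hence $w-\bar P_{1/\lambda}w$ is bounded by $C\lambda^{-1/2}$, as is $\chi_\lambda$. Applying \eqref{eq:NA} to $\bar P_{1/\lambda}w$ gives
\[
\sqrt\rho\,|\chi_\rho(y)-\chi_\rho(z)|\le C\sqrt\eta+C\big(\sqrt\lambda\,|y-z|\big)^\alpha .
\]
Use this in \eqref{eq:mart} at time $t=\eta^2/\rho$, together with \eqref{eq:disp} and Condition \ref{c:b}. We get
\[
\rho\,\E_y\int_0^{\eta^2/\rho}|D\chi_\rho(\zeta_s)|^2ds\le C\rho\,\E_y|M^\rho_t|^2\le C\eta^\alpha .
\]
Choose $\eta$ with $kC\eta^\alpha\le\frac12$. By Khas'minskii's lemma and the Markov property, the supremum in the statement is at most $2^{\lceil T/\eta^2\rceil}$.
\end{proof}

\begin{lemma}\label{l:conv}
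Under Condition \ref{c:b}, for almost every $\gamma$ and all $T>0$,
\[
\lim_{\rho\to0}\ \rho\,\E_0\int_0^{T/\rho}|D\chi_\rho-\xi|^2(\zeta_s)\,ds=0 .
\]
\end{lemma}

\begin{proof}
Let $M_t=\int_0^t(\xi\tau)(\zeta_s)\,dZ_s$, $R_t=S_t-M_t$ and $I(t)=\int_0^t\E_0|R_s|^2ds$. We first show that $I(t)=o(t^2)$.

For $w\in C^1$ we have $|w(z)-w(0)|^2\le|z|^2\int_0^1|Dw(az)|^2da$. A Gaussian average is a mixture of averages over centered balls, so \eqref{eq:NA} and \eqref{eq:tc} give
\begin{equation}\label{eq:max}
\int_0^t\E_0|w(\zeta_s)-w(0)|^2ds\le Ct^2(Dw)^* .
\end{equation}
Choose $\lambda_j\downarrow0$ with $\E^\pi|D\chi_{\lambda_j}-\xi|^2\le4^{-j}$. By Wiener's inequality and the Borel--Cantelli lemma, $(D\chi_{\lambda_j}-\xi)^*\to0$ almost surely. By invariance of $\pi$, $\E^\pi\E_0|M^{\lambda_j}_t-M_t|^2\le Ct4^{-j}$. So for almost every $\gamma$, $M$ is a square integrable martingale and $M_t^{\lambda_j}\to M_t$ in $L^2$ for all $t$. Then \eqref{eq:mart} shows that $\chi_{\lambda_j}(0)-\chi_{\lambda_j}(\zeta_t)\to R_t$ in $L^2$. Apply \eqref{eq:max} to $w=\chi_{\lambda_j}-\chi_{\lambda_i}$ and let $j\to\infty$:
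\[
I(t)\le8t\|\chi_{\lambda_i}\|_\infty^2+Ct^2(D\chi_{\lambda_i}-\xi)^*\qquad\text{for all }i\text{ and }t .
\]
Hence $I(t)=o(t^2)$.

By the Markov property, and because $M$ is a martingale,
\[
\chi_\rho(\zeta_t)=\rho\int_0^\infty e^{-\rho s}\,\E_0[R_{t+s}-R_t\mid\mathcal F_t]\,ds .
\]
Jensen's inequality and an integration by parts give, uniformly in $t\le2T/\rho$,
\[
\E_0|\chi_\rho(\zeta_t)|^2\le2\E_0|R_t|^2+2\rho^2\int_0^\infty e^{-\rho s}I(t+s)\,ds=2\E_0|R_t|^2+o(1/\rho).
\]
Inserting this into \eqref{eq:mart} yields $\E_0|M^\rho_t-M_t|^2\le C\E_0|R_t|^2+o(1/\rho)$ on the same range. The left side is nondecreasing in $t$. Averaging over $t\in[T/\rho,2T/\rho]$ therefore gives $\E_0|M^\rho_{T/\rho}-M_{T/\rho}|^2=o(1/\rho)$. By It\^o's isometry and ellipticity, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Lemma \ref{l:exp} gives $\delta\|\chi_\rho\|_\infty\le\sqrt{K\eps}$. Enumerate the countably many fields in Condition \ref{c:avg} as $F^1_\rho,F^2_\rho,\dots$, and set
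\[
\Psi_j(\rho,\gamma)=\max_{i\le j}\ \E_0\exp\Big(j\sup_{t\le j}\Big|\int_0^tF^i_\rho(\zeta_{s/\rho})\,ds\Big|\Big).
\]
We claim that $\Psi_j(\rho,\gamma)\to1$ as $\rho\to0$, for almost every $\gamma$.

The field $F^i_0$, defined with $\xi$ in place of $D\chi_\rho$, lies in $L^1(\pi)$ and has mean zero. By Birkhoff's theorem, $\sup_{t\le j}|\int_0^tF_0^i(\zeta_{s/\rho})\,ds|\to0$ almost surely. Next,
\[
|F^i_\rho-F^i_0|\le C|D\chi_\rho-\xi|\,\big(1+|D\chi_\rho|+|D\chi_\rho-\xi|\big).
\]
By the Cauchy--Schwarz inequality and Lemmas \ref{l:exp} and \ref{l:conv}, the same supremum with $F^i_\rho$ tends to zero in probability. Since $|F^i_\rho|\le C(1+|D\chi_\rho|^2)$, Lemma \ref{l:exp} makes the exponentials uniformly integrable. This proves the claim.

The function $\Psi_j$ is continuous in $\rho$, so suprema over $\rho$ are measurable. Choose a decreasing sequence $\rho_j\le1/j$ with
\[
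\nu\Big(\sup_{\rho\le\rho_j}\Psi_j(\rho,\cdot)>2\Big)\le2^{-j},
\]
and define $\delta_0(\eps)=(\eps\rho_{j(\eps)})^{1/2}$, where $j(\eps)=\lceil\eps^{-2}\rceil$. By the Borel--Cantelli lemma and stationarity, for almost every $\gamma$ we have $\sup_{\rho\le\rho_j}\Psi_j(\rho,\vartheta_{y_0}\gamma)\le2$ for all large $j$.

Now let $\delta\le\delta_0$, so that $\rho\le\rho_{j(\eps)}$. Fix $i$, $t$ and $k$. For small $\eps$, each of $i$, $t$ and $k/\eps$ is at most $j(\eps)$. Therefore
\[
\E_{y_0}\exp\Big(\frac k\eps\Big|\int_0^tF^i_\rho(\zeta_{s/\rho})\,ds\Big|\Big)\le2 ,
\]
which establishes Condition \ref{c:avg}.
\end{proof}

\end{document}
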